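\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Convergence of twisted characteristic $p$ zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the twisted zeta functions of Angl\`es, Ngo Dac and Tavares Ribeiro converge everywhere, at the infinite place and at the finite places alike.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take $A=\mathbb F_q[\theta]$, where $\mathbb F_q$ is a finite field of characteristic $p$, and let $\mathbb C_\infty$ be a completed algebraic closure of $\mathbb F_q((1/\theta))$, with $v_\infty(1/\theta)=1$. For $t_1,\dots,t_s\in\mathbb C_\infty$, $x\in\mathbb C_\infty^\times$ and $y\in\mathbb Z_p$, form the series
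$$\sum_{m\geq0}\Big(\sum_{\substack{a\in A\text{ monic}\\ \deg a=m}}a(t_1)\cdots a(t_s)\,(a/\theta^m)^{-y}\Big)x^{-m}.$$
It is the Carlitz--Goss zeta function \cite[Chapter 8]{GOS} when $s=0$, and an $L$-series of Pellarin \cite{PEL} in general. Here is a quick way to see that it converges. Fix $k\geq1$. For $m\geq k$, group the polynomials according to their $k$ leading coefficients, so that in each group $a=a_0+b$ with $\deg b\leq m-k$. Expand $(1+b/a_0)^{-y}$ in powers of $b/a_0$. If $s+\nu\leq m-k$, then $a(t_1)\cdots a(t_s)(b/a_0)^\nu$ is a polynomial in the coefficients of $b$ whose degree is less than the number of variables, so its sum over $b$ is zero. The other terms have valuation at least $k(m-k-s)-Cm$, where $C$ depends only on the $t_i$. Any $k>C+v_\infty(x)$ therefore gives convergence.

Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} defined far more general series, summed over the ideals of a finite extension of any global function field and twisted by any number of ``admissible maps''. Their main theorem \cite[Theorem 4.1]{ANT} says that these series converge everywhere, and it has a $v$-adic counterpart \cite[\S4.2]{ANT}. We show that the argument above proves both statements in full (Theorems \ref{thm:infty} and \ref{thm:v}).

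Two earlier methods are close to ours. The proof in \cite{ANT} first establishes a vanishing theorem for twisted power sums of norms with integer exponents \cite[Lemma 3.2]{ANT}. It then approximates the $p$-adic exponents by integers with controlled digit sums, as Angl\`es and Pellarin had done for $\mathbb F_q[\theta]$ (see \cite{AP}). Both steps are adapted again at the finite places. The older method of Goss \cite[\S\S8.8--8.9]{GOS} rests on a valuation estimate for power sums over a filtered vector space. That estimate needs all the linear forms involved to take small values, so a twist has to be rescaled before it applies. Goss did this for Pellarin's series in \cite{GOS2}, and Pellarin \cite{PEL2} has recently used Goss's methods for relative zeta functions over curves.

Several ingredients come from these works: the binomial expansion, the grouping of ideals into affine spaces (\cite[\S8.9]{GOS}, \cite[\S3]{ANT}), and the vanishing of sums of polynomials of low degree. The last is the Chevalley--Warning argument, which underlies \cite[Lemma 8.8.1]{GOS}. The simplification consists in letting \emph{the modulus used for the grouping depend on the point $x$}, which amounts to keeping a single step of Goss's filtration. The trivial bound on each surviving term is then enough. No vanishing theorem at integer exponents, approximation of exponents, digit sum, filtered estimate or rescaling is needed. We also use the norm only as a continuous polynomial map, so there is no reduction to separable extensions and no embedding has to be extended.

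The argument is contained in Lemma \ref{lem:key}. Apart from basic valuation theory, the only results we quote are Riemann's inequality and the finiteness of class groups. Remark \ref{rem:exp} recovers the exponential growth rate obtained in \cite{ANT}, and the last section treats the multiple zeta functions.

\section{Notation and preliminaries}

We use the definitions of \cite{ANT}, with $\mathbb N=\{0,1,2,\dots\}$. Throughout, $F$ is a field containing $\overline{\mathbb F}_q$ and complete for a non-trivial real valuation $v_F$. A \emph{one-unit} of a valued field is an element $1+Y$ where $Y$ has positive valuation. In a complete field of characteristic $p$, the one-units form a $\mathbb Z_p$-module through
$$(1+Y)^y=\sum_{\nu\geq0}\binom y\nu Y^\nu\qquad(y\in\mathbb Z_p),$$
the binomial coefficients being read in $\mathbb F_p$. Continuous field homomorphisms preserve one-units and their powers.

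Let $K/\mathbb F_q$ be a global function field, $\infty$ a place of $K$ of degree $d_\infty$, and $A$ the ring of functions with no pole away from $\infty$. Write $K_\infty$ for the completion, $\mathbb F_\infty\subset K_\infty$ for its field of constants, and $v_\infty$ for its normalized valuation, extended to an algebraic closure $\overline K_\infty$. Fix a uniformizer $\pi$ of $K_\infty$ and a compatible system of roots of $\pi$. Each $\alpha\in\overline K_\infty^\times$ then factors uniquely as
$$\alpha=\pi^{v_\infty(\alpha)}\sgn(\alpha)\langle\alpha\rangle,$$
with $\sgn(\alpha)$ a root of unity and $\langle\alpha\rangle$ a one-unit. Let $\mathcal I(A)$ be the group of non-zero fractional ideals of $A$. All degrees are taken over $\mathbb F_q$, so that $\deg\alpha A=-d_\infty v_\infty(\alpha)$ for $\alpha\in K^\times$.

A map $\eta:\mathcal I(A)\to\overline K_\infty$ is \emph{admissible} if, for some $n(\eta)\in\mathbb Z_p$, some $\gamma_\eta\in\overline K_\infty^\times$ and some open subgroup $M(\eta)$ of finite index in $K_\infty^\times$,
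\begin{equation}\label{eq:adm}
\eta(\alpha I)=\eta(I)\langle\alpha\rangle^{n(\eta)}\gamma_\eta^{v_\infty(\alpha)}\qquad(I\in\mathcal I(A),\ \alpha\in K^\times\cap M(\eta)).
\end{equation}
Two fields are attached to $\eta$, the first when $n(\eta)\in\mathbb Z$ and the second when $\eta$ never vanishes:
\begin{align*}
K(\eta)&=K\big(\mathbb F_\infty,\ \gamma_\eta\pi^{-n(\eta)},\ \eta(I):I\in\mathcal I(A)\big),\\
K_\infty(\langle\eta\rangle)&=K_\infty\big(\langle\gamma_\eta\rangle,\ \langle\eta(I)\rangle:I\in\mathcal I(A)\big).
\end{align*}

Let $E/K$ be an extension of finite degree $e$, possibly inseparable, and let $O_E$ be the integral closure of $A$ in $E$. For a non-zero ideal $\mathfrak I\subset O_E$ we put $\deg\mathfrak I=\dim_{\mathbb F_q}O_E/\mathfrak I=\deg N_{E/K}(\mathfrak I)$. Fix a non-zero ideal $\mathcal B\subset O_E$ and $N=\prod_{w\mid\infty}N_w$, where $N_w$ is an open subgroup of finite index in $E_w^\times$. Let $\mathcal I(\mathcal B)$ be the group of fractional ideals of $O_E$ prime to $\mathcal B$. Let $\mathcal P(\mathcal B,N)$ be the subgroup of ideals $aO_E$ with $a\equiv1\pmod{\mathcal B}$ and $a\in N_w$ for all $w\mid\infty$. We use two classical facts \cite[Chapters 5 and 14]{ROS}.

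\begin{itemize}
\item[(R)] \emph{Riemann's inequality.} There is a constant $g$ such that, for every divisor $D$ of $E$, the finite group $L(D)=\{b\in E^\times:\operatorname{div}b\geq-D\}\cup\{0\}$ satisfies $\dim_{\mathbb F_p}L(D)\geq\deg D-g$.
\item[(C)] The class group of $O_E$ is finite. Hence so is $\mathcal I(\mathcal B)/\mathcal P(\mathcal B,N)$, because $(O_E/\mathcal B)^\times$ and the $E_w^\times/N_w$ are finite.
\end{itemize}

The following bound on individual terms is also used in \cite{ANT}.

\begin{lemma}\label{lem:linear}
Let $\psi$ be admissible with $n(\psi)\in\mathbb N$, and let $\rho:K(\psi)\to F$ be a field homomorphism. There is a constant $C$ such that $v_F(\rho(\psi(I)))\geq-C(1+\deg I)$ for every non-zero ideal $I\subset A$.
\end{lemma}

\begin{proof}
By (C), applied to $K$, we can write $I=\alpha J$ with $\alpha\in K^\times\cap M(\psi)$ and $J$ in a fixed finite set. Then
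$$\psi(I)=\psi(J)\,\sgn(\alpha)^{-n(\psi)}\,(\gamma_\psi\pi^{-n(\psi)})^{v_\infty(\alpha)}\,\alpha^{n(\psi)}.$$
Since $v_\infty(\alpha)=(\deg J-\deg I)/d_\infty$, the first three factors satisfy a bound of the required form. So does the last one. Indeed, $v_F\circ\rho$ restricts on $K$ to a non-negative multiple either of $v_\infty$ or of $\ord_P$ for a maximal ideal $P$ of $A$, and $\ord_P\alpha\geq-\ord_PJ$.
\end{proof}

\section{A Key Estimate}

Let $T$ be a finite set of places of $E$ containing those above $\infty$, and let $\Sigma$ be the divisor $\sum_{w\in T}w$. Let $\mathcal D$ be the set of non-zero ideals of $O_E$ with no prime factor in $T$. We identify it with the set of effective divisors supported outside $T$, and write $\mathcal D_m$ for the finite subset of elements of degree $m$. For $k\geq1$, consider the group
$$U_k=\{a\in E^\times:\ \ord_w(a-1)\geq k\text{ for all }w\in T\}.$$
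For $a\in U_k$, the divisor of $a$ avoids $T$. It is therefore the divisor of the ideal $aO_E$, which thus has degree $0$.

\begin{lemma}\label{lem:key}
Let $\rho_1,\dots,\rho_s,\sigma_1,\dots,\sigma_n:K\to F$ be field homomorphisms, let $r_1,\dots,r_s\in\mathbb N$, and let $y_1,\dots,y_n\in\mathbb Z_p$. Let $f:\mathcal D\to F$ satisfy the following conditions.
\begin{itemize}
\item[(i)] There is a constant $C$ with $v_F(f(\mathfrak I))\geq-C(1+\deg\mathfrak I)$ for all $\mathfrak I\in\mathcal D$.
\item[(ii)] For every $R>0$ there is $k\geq1$ such that, for $a\in U_k$ and $\alpha=N_{E/K}(a)$, we have $v_F(\sigma_j(\alpha)-1)\geq R$ for all $j$, and
$$f(a\mathfrak I)=f(\mathfrak I)\prod_{i=1}^s\rho_i(\alpha)^{r_i}\prod_{j=1}^n\sigma_j(\alpha)^{y_j}\qquad\text{whenever }\mathfrak I,\,a\mathfrak I\in\mathcal D.$$
\end{itemize}
Then the sums $c_m=\sum_{\mathfrak I\in\mathcal D_m}f(\mathfrak I)$ satisfy $v_F(c_m)/m\to+\infty$. In particular, $\sum_{m\geq0}c_mx^{-m}$ converges for every $x\in F^\times$.
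\end{lemma}

\begin{proof}
Fix $R>0$, take $k$ as in (ii), and put $r=r_1+\dots+r_s$. Call two ideals of $\mathcal D_m$ equivalent if they differ by a factor in $U_k$. We bound the sum of $f$ over the class of an ideal $\mathfrak I\in\mathcal D_m$. Let $D$ be the divisor of $\mathfrak I$, and put
$$V=L(D-k\Sigma)=\{b\in E:\ b\mathfrak I\subset O_E,\ 1+b\in U_k\}.$$
By (R), $d=\dim_{\mathbb F_p}V$ is at least $m-k\deg\Sigma-g$. The conditions $b\mathfrak I\subset O_E$ and $(1+b)\mathfrak I\subset O_E$ are equivalent, so the class consists of the ideals $(1+b)\mathfrak I$ with $b\in V$. These are distinct, since the only constant in $U_k$ is $1$.

For $b\in V$, set
$$P(b)=f(\mathfrak I)\prod_{i=1}^s\rho_i(N_{E/K}(1+b))^{r_i},\qquad Y_j(b)=\sigma_j(N_{E/K}(1+b))-1.$$
By (ii) we have $v_F(Y_j(b))\geq R$ and, in multi-index notation,
\begin{equation}\label{eq:expand}
f((1+b)\mathfrak I)=P(b)\prod_{j=1}^n(1+Y_j(b))^{y_j}=\sum_{\nu\in\mathbb N^n}\binom y\nu P(b)Y(b)^\nu.
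\end{equation}
The product over $j$ is a one-unit, so (i) gives $v_F(P(b))\geq-C(1+m)$.

Choose an $\mathbb F_p$-basis of $V$. The norm $N_{E/K}(1+b)$ is the determinant of multiplication by $1+b$ on the $K$-vector space $E$, so it is a polynomial of degree at most $e$ in the $d$ coordinates of $b$. The $\rho_i$ and $\sigma_j$ fix these coordinates. Hence $P(b)Y(b)^\nu$ is a polynomial in them of degree at most $e(r+|\nu|)$, with coefficients in $F$.

Now sum \eqref{eq:expand} over $b\in V$. If $e(r+|\nu|)<d$, every monomial of $P(b)Y(b)^\nu$ omits some coordinate, and summing over that coordinate multiplies the monomial by $p=0$. Only the terms with $|\nu|\geq d/e-r$ remain, and each has valuation at least $R|\nu|-C(1+m)$. Adding up the classes, we obtain
\begin{equation}\label{eq:bound}
v_F(c_m)\geq R\Big(\frac{m-k\deg\Sigma-g}{e}-r\Big)-C(1+m).
\end{equation}
Thus $\liminf v_F(c_m)/m\geq R/e-C$, and $R$ was arbitrary.
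\end{proof}

\section{Convergence of the twisted zeta functions}

Condition (ii) will follow from the continuity of the norm. If $T$ contains all the places above a place $v$ of $K$, then
\begin{equation}\label{eq:norm}
v(N_{E/K}(a)-1)\geq k/e\qquad(a\in U_k).
\end{equation}
Indeed, $N_{E/K}(a)$ is a product of conjugates of $a$ in $\overline K_v$, and each conjugate of $a-1$ has valuation at least $k/e$.

The following data are fixed for the whole section:
\begin{itemize}
\item a finite set $\mathcal S$ of maximal ideals of $O_E$ prime to $\mathcal B$;
\item a map $\chi:\mathcal I(\mathcal B)\to F$ which is constant on the cosets of $\mathcal P(\mathcal B,N)$;
\item admissible maps $\psi_1,\dots,\psi_s$ ($s\geq0$) with $n(\psi_i)\in\mathbb N$, and field homomorphisms $\rho_i:K(\psi_i)\to F$;
\item nowhere vanishing admissible maps $\eta_1,\dots,\eta_n$ ($n\geq1$).
\end{itemize}
We abbreviate $N_{E/K}(\mathfrak I)$ to $I$.

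\subsection{The $\infty$-adic case}

Let $T$ consist of the places above $\infty$, the prime factors of $\mathcal B$ and the elements of $\mathcal S$. Then $\mathcal D_m$ is the set of ideals $\mathfrak I\subset O_E$ prime to $\mathcal B$ and to $\mathcal S$ with $\deg I=m$.

\begin{theorem}[{\cite[Theorem 4.1]{ANT}}]\label{thm:infty}
Let $\sigma_j:K_\infty(\langle\eta_j\rangle)\to F$, $1\leq j\leq n$, be continuous field homomorphisms. For all $x\in F^\times$ and $z_1,\dots,z_n\in\mathbb Z_p$, the series
$$\sum_{m\geq0}\Big(\sum_{\mathfrak I\in\mathcal D_m}\chi(\mathfrak I)\prod_{i=1}^s\rho_i(\psi_i(I))\prod_{j=1}^n\sigma_j(\langle\eta_j(I)\rangle)^{-z_j}\Big)x^{-m}$$
converges in $F$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:key} to the inner summand $f(\mathfrak I)$. Condition (i) follows from Lemma \ref{lem:linear}, because $\chi$ takes finitely many values by (C) and the product over $j$ is a one-unit.

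Let $R>0$. By \eqref{eq:norm} and the continuity of the $\sigma_j$, we can take $k$ so large that, for all $a\in U_k$:
\begin{itemize}
\item $aO_E\in\mathcal P(\mathcal B,N)$;
\item $\alpha=N_{E/K}(a)$ is a one-unit of $K_\infty$ lying in every $M(\psi_i)$ and $M(\eta_j)$;
\item $v_F(\sigma_j(\alpha)-1)\geq R$ for every $j$.
\end{itemize}
The first two properties and \eqref{eq:adm} give
\begin{equation}\label{eq:transf}
\chi(a\mathfrak I)=\chi(\mathfrak I),\qquad\psi_i(\alpha I)=\psi_i(I)\alpha^{n(\psi_i)},\qquad\eta_j(\alpha I)=\eta_j(I)\alpha^{n(\eta_j)}.
\end{equation}
In particular $\langle\eta_j(\alpha I)\rangle=\langle\eta_j(I)\rangle\alpha^{n(\eta_j)}$. So (ii) holds with $r_i=n(\psi_i)$ and $y_j=-n(\eta_j)z_j$.
\end{proof}

\subsection{The case of finite places}

Let $v\neq\infty$ be a place of $K$. Let $\overline K$ be the algebraic closure of $K$ in $\overline K_\infty$, and fix a $K$-embedding $\overline K\hookrightarrow\overline K_v$. A uniformizer $\pi_v$ of $K_v$, with a compatible system of roots, gives a factorization $\alpha=\pi_v^{v(\alpha)}\omega_v(\alpha)\langle\alpha\rangle_v$ on $\overline K_v^\times$, where $\omega_v(\alpha)\in\overline{\mathbb F}_q^\times$ and $\langle\alpha\rangle_v$ is a one-unit. Assume that each $\eta_j$ takes values in $\overline K^\times$ and that $n(\eta_j)\in\mathbb Z$. Put $K_v(\langle\eta_j\rangle_v)=K_v(\langle\eta_j(J)\rangle_v:J\in\mathcal I(A))$. Add to $T$ the places above $v$, so that the ideals in $\mathcal D_m$ are now also prime to $v$.

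\begin{theorem}[{\cite[\S4.2]{ANT}}]\label{thm:v}
Let $\sigma_j:K_v(\langle\eta_j\rangle_v)\to F$, $1\leq j\leq n$, be continuous field homomorphisms. For all $x\in F^\times$, $z_1,\dots,z_n\in\mathbb Z_p$ and $\delta_1,\dots,\delta_n\in\mathbb Z$, the series
$$\sum_{m\geq0}\Big(\sum_{\mathfrak I\in\mathcal D_m}\chi(\mathfrak I)\prod_{i=1}^s\rho_i(\psi_i(I))\prod_{j=1}^n\omega_v(\eta_j(I))^{-\delta_j}\sigma_j(\langle\eta_j(I)\rangle_v)^{-z_j}\Big)x^{-m}$$
converges in $F$.
\end{theorem}

\begin{proof}
Condition (i) holds as before, since the product over $j$ has valuation $0$. As \eqref{eq:norm} now applies at both $\infty$ and $v$, we can choose $k$ with the same three properties. The last identity of \eqref{eq:transf} is then an identity in $\overline K$, and $\alpha$ is a one-unit of $K_v$. Hence
$$\omega_v(\eta_j(\alpha I))=\omega_v(\eta_j(I)),\qquad\langle\eta_j(\alpha I)\rangle_v=\langle\eta_j(I)\rangle_v\,\alpha^{n(\eta_j)}.$$
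So (ii) holds with the same $r_i$ and $y_j$, and Lemma \ref{lem:key} applies.
\end{proof}

\begin{remark}
In both proofs, $C$ and $k$ do not depend on the $z_j$. By \eqref{eq:bound}, the convergence is therefore uniform for $(z_1,\dots,z_n)\in\mathbb Z_p^n$ and $v_F(x)$ bounded above.
\end{remark}

\begin{remark}\label{rem:exp}
It is observed after \cite[Theorem 4.1]{ANT} that $v_F(c_m)$ grows at least exponentially. Convergence does not require this, but it follows by inserting the digit argument of \cite{AP,ANT} in the proof of Lemma \ref{lem:key}. Take $R=1$ and $l=\lfloor m/(enp)\rfloor$. Frobenius fixes the coordinates of $b$, so each $Y_j(b)^{p^h}$ is again given by a polynomial of degree at most $e$. If all the $\nu_j$ are less than $p^l$, their base $p$ expansions show that $P(b)Y(b)^\nu$ is given by a polynomial of degree at most
$$er+en(p-1)l\leq er+(1-1/p)m.$$
For large $m$ this is less than $m-k\deg\Sigma-g\leq d$. Only terms with $|\nu|\geq p^l$ then survive the summation over $V$. Thus, in both theorems and for all large $m$,
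$$v_F(c_m)\geq p^{\lfloor m/(enp)\rfloor}-C(1+m).$$
\end{remark}

\section{Multiple twisted zeta functions}

For $h=1,\dots,\ell$, let $S_h(m)$ be the $m$-th term, including the power of $x$, of a series as in Theorem \ref{thm:infty} or Theorem \ref{thm:v}. Each of these series has its own data and its own variables. When $h\geq2$, we allow the condition that $\mathfrak I$ be prime to $v$ to be dropped.

\begin{corollary}[{\cite[\S6]{ANT}}]
The series
$$\sum_{m\geq0}S_1(m)\sum_{m>m_2>\dots>m_\ell\geq0}S_2(m_2)\cdots S_\ell(m_\ell)$$
converges in $F$. The same holds with $>$ replaced by $\geq$ throughout.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:linear}, applied term by term, the inner sum has valuation at least $-C'(1+m)$ for some constant $C'$. By Lemma \ref{lem:key}, $v_F(S_1(m))/m\to+\infty$. The general term therefore tends to $0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ANT} B. Angl\`es, T. Ngo Dac, F. Tavares Ribeiro, \emph{Twisted characteristic $p$ zeta functions}, J. Number Theory 168 (2016), 180--214. Numbering refers to arXiv:1603.04076.

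\bibitem{AP} B. Angl\`es, F. Pellarin, \emph{Universal Gauss--Thakur sums and $L$-series}, arXiv:1301.3608.

\bibitem{GOS} D. Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, Berlin, 1996.

\bibitem{GOS2} D. Goss, \emph{On the $L$-series of F. Pellarin}, J. Number Theory 133 (2013), 955--962; arXiv:1107.5031.

\bibitem{PEL} F. Pellarin, \emph{Values of certain $L$-series in positive characteristic}, Ann. of Math. 176 (2012), 2055--2093.

\bibitem{PEL2} F. Pellarin, \emph{Zeta functions over curves}, with an appendix by G. H. Ferraro, arXiv:2606.08848 (2026).

\bibitem{ROS} M. Rosen, \emph{Number Theory in Function Fields}, Graduate Texts in Mathematics 210, Springer, New York, 2002.

\end{thebibliography}

\end{document}
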